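\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\D{\mathbf{D}}
\def\a{\mathfrak{a}}
\def\L{\overline{\mathcal{L}}}
\def\M{\overline{\mathcal{M}}}

\title{Permutohedral Varieties for Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary strata of the moduli space $\L^r_n$ of rational curves with cyclic action correspond to cosets in the reflection group $G(r,1,n)$ and to faces of a polytopal complex. We prove that such a correspondence exists for every finite group with a minimal generating set, and that for every complex reflection group it exists on a variety with rational strata. We then determine the reflection groups for which the variety can resemble $\L^r_n$, in the sense that its open strata are affine and rational, or that the cohomology of each stratum is spanned by strata. They are the products of Weyl groups, groups $G(r,1,n)$, and copies of the dihedral group of order ten. For irreducible groups, the integral form of the cohomological condition determines the variety; in particular, it characterizes $\L^r_n$.
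\end{abstract}

\maketitle

\section{Introduction}

A Weyl group comes with three families of objects that share the same combinatorics: the cosets of its standard parabolic subgroups, the faces of its permutohedron, and the torus-invariant subvarieties of the toric variety of its Weyl chambers \cite{Pro}. In types $A$ and $B$, Losev--Manin \cite{LM} and Batyrev--Blume \cite{BB1,BB2} identified this toric variety with a moduli space of chains of projective lines, so that the third family consists of boundary strata.

Clader, Damiolini, Huang, Li, and Ramadas \cite{CDHLR} carried this picture over to a family of non-real groups. Let $S(r,n)=G(r,1,n)$ be the group of monomial $n\times n$ matrices with nonzero entries in $\mu_r$. It is generated by $s_0=\operatorname{diag}(\zeta,1,\dots,1)$, with $\zeta$ a primitive $r$th root of unity, and the adjacent transpositions $s_1,\dots,s_{n-1}$. Their main theorem matches the cosets of the subgroups generated by subsets of the $s_i$ with the boundary strata of a moduli space $\L^r_n$, and with the ``$\Delta$-faces'' of a polytopal complex $\Delta^r_n$. (For us, $\L^r_n$ always denotes one of the isomorphic connected components of their space.) Although $\L^r_n$ is not toric for $r\geq3$, its open strata are affine and rational, and its Chow ring is generated by the boundary \cite{CDLR}; the latter fact underlies its connection with multimatroids \cite{CDEHL}.

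In this paper, we determine how far this correspondence extends. Let $W$ be a finite group, and let $\T=\{t_1,\dots,t_n\}$ be a generating set that is {\bf minimal}, meaning that no proper subset generates $W$. For $J\subseteq[n]=\{1,\dots,n\}$, put $W_J=\langle t_j\mid j\in J\rangle$. A {\bf $\T$-coset} of {\bf dimension} $|J|$ is a coset $wW_J$. Given a simple normal crossings (snc) divisor $\partial X$ on a smooth complex variety $X$, the {\bf boundary strata} are $X$ itself and the connected components of the intersections of components of $\partial X$. Deleting all smaller strata from a stratum leaves an {\bf open stratum}.

\begin{definition}
A {\bf permutohedral variety} for $(W,\T)$ is a smooth connected projective variety $X$ with an action of $W$ and an invariant snc divisor $\partial X$, together with an equivariant, dimension-preserving isomorphism between the posets of $\T$-cosets and of boundary strata.
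\end{definition}

The complex $\Delta^r_n$ has a counterpart $\Delta(W,\T)$ for any $(W,\T)$, described in Section~\ref{sec:objects}. Our first theorem says that the three-way correspondence always exists.

\begin{theorem}\label{thm:exist}
Every finite group $W$ with a minimal generating set $\T$ has a permutohedral variety $X$, and there are $W$-equivariant bijections
\[
\left\{\substack{\textstyle\text{boundary}\\ \textstyle\text{strata in }X}\right\}
\longleftrightarrow
\left\{\substack{\textstyle\T\text{-cosets}\\ \textstyle\text{in }W}\right\}
\longleftrightarrow
\left\{\substack{\textstyle\Delta\text{-faces}\\ \textstyle\text{of }\Delta(W,\T)}\right\}
\]
that preserve dimensions and inclusions. If $W$ is a complex reflection group and $\T$ consists of reflections, then $X$ can be chosen so that all of its strata, including $X$, are rational.
\end{theorem}

The group need not be well-generated, and $\T$ need not be a standard generating set. The varieties that we construct depend on choices, however, and we do not claim a modular interpretation for them. The finer question is when $X$ can have the geometry of $\L^r_n$, and our main theorem answers it. Call $(W,\T)$ {\bf standard} if it is isomorphic, as a group with generating set, to a product of pairs of the following kinds:
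\begin{itemize}
\item a Weyl group with its simple reflections;
\item a group $S(r,k)$ with $r\geq3$ and the generators $s_0,\dots,s_{k-1}$;
\item the dihedral group $I_2(5)$ of order ten with its Coxeter generators.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $W$ be a finite complex reflection group, and let $\T$ be a minimal generating set consisting of reflections with distinct reflecting hyperplanes. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a permutohedral variety whose open strata are all affine and rational;
\item[(ii)] there is a permutohedral variety in which the rational cohomology of every stratum is spanned by the classes of the strata that it contains;
\item[(iii)] $(W,\T)$ is standard.
\end{enumerate}
In that case, a single variety satisfies both (i) and (ii), the latter with integer coefficients.
\end{theorem}

Condition (i) is familiar from $\M_{0,n}$ and from wonderful compactifications of essential hyperplane arrangements. The theorem shows that no space of this kind realizes the correspondence for $H_3$, for $H_4$, for $G(r,p,n)$ with $p>1$ and $r,n\geq3$, or for any exceptional non-real group, whichever generating reflections are used. It also produces one new case.

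\begin{example}\label{ex:pentagon}
The surface $\M_{0,5}$ is the del Pezzo surface of degree five. Its five boundary curves $\delta_{i,i+1}$, for $i\in\Z/5\Z$, form a pentagon that is preserved by $I_2(5)\subseteq S_5$. We call the blow-up of $\M_{0,5}$ at the five corners the {\bf pentagon surface}. The preimage of the pentagon is a cycle of ten rational curves, with self-intersections alternately $-1$ and $-3$, and $I_2(5)$ permutes its ten nodes simply transitively. The strata therefore match the faces of a decagon, which is the permutohedron of $I_2(5)$, even though this group has no root lattice of rank two.
\end{example}

\begin{example}
The pentagon surface has no analogue for $H_3$. We attach to each permutohedral variety a ``Cartan matrix'' of intersection numbers, and under (i) or (ii) its principal minors are positive. For $H_3$, the Hodge index theorem and integrality bound the off-diagonal entries from above, and the most favorable choice is
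\[
\begin{pmatrix}2&-1&0\\-3&2&-1\\0&-1&2\end{pmatrix},
\]
whose determinant is zero.
\end{example}

Our last theorem is a converse to the main theorem of \cite{CDHLR}: the correspondence recovers the moduli space.

\begin{theorem}\label{thm:unique}
Let $(W,\T)$ be as in Theorem~\ref{thm:main}, with $W$ irreducible. Let $X$ be a permutohedral variety in which the integral cohomology of every stratum is spanned by the classes of the strata that it contains. Then $X$ is isomorphic, together with its boundary, to
\begin{itemize}
\item the toric variety of the Weyl chambers of a root system with Weyl group $W$, if $W$ is a Weyl group;
\item the moduli space $\L^r_n$, if $W=S(r,n)$ with $r\geq3$;
\item the pentagon surface, if $W=I_2(5)$.
\end{itemize}
\end{theorem}

\subsection*{Future and related work}
Koll\'ar \cite{Kol} realized every finite simplicial complex as the dual complex of an snc divisor with rational strata, by a construction that does not keep track of symmetries. We borrow from that work the idea of blowing up unwanted strata. Posets of $\T$-cosets were studied by Babson and Reiner \cite{BR}, and $\Delta(W,\T)$ is modeled on the Davis complex \cite{Dav}. Cuntz, Ren, and Trautmann \cite{CRT} classified the smooth toric varieties whose fans come from hyperplane arrangements; Theorems~\ref{thm:main} and~\ref{thm:unique} assume no torus action. A different moduli space attached to $S(r,n)$, built from its reflection arrangement, appears in \cite{BCHLR}. The interior of the pentagon surface is classical; it is one of Brown's dihedral moduli spaces \cite{Bro}.

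Neither ``affine'' nor ``rational'' can be deleted from Theorem~\ref{thm:main}(i), as we show in Section~\ref{subsec:sharp}. We do not know the complete list of groups that occur when only affineness is required, and we prove Theorem~\ref{thm:unique} only for irreducible groups.

\subsection*{Plan of the paper}
Section~\ref{sec:objects} describes $\Delta(W,\T)$ and the varieties of the standard pairs. Section~\ref{sec:construction} proves Theorem~\ref{thm:exist} and is independent of what follows it. Section~\ref{sec:cartan} studies the Cartan matrix, and Section~\ref{sec:conclusions} uses it to prove Theorems~\ref{thm:main} and~\ref{thm:unique}.

\section{Permutohedral complexes and varieties}\label{sec:objects}

We write $\hat\imath=[n]\setminus\{i\}$, and we let $p_i$ be the order of $t_i$. We use left cosets and left actions; inversion translates these into the conventions of \cite{CDHLR}. If $wW_K\subseteq w'W_J$, then $W_K\subseteq W_J$, so $K\subseteq J$ by minimality. In particular, the dimension of a $\T$-coset is well-defined.

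\subsection{The permutohedral complex}
Let $\{e_w\}$ be the standard basis of $\R^W$, and for a $\T$-coset $C$ let $b_C=|C|^{-1}\sum_{w\in C}e_w$.

\begin{definition}
The {\bf permutohedral complex} $\Delta(W,\T)$ is the union of the simplices $\operatorname{conv}(b_{C_0},\dots,b_{C_k})$ over all chains $C_0\subsetneq\dots\subsetneq C_k$ of $\T$-cosets. Its {\bf bounding hyperplanes} are
\[H_C=\Big\{x\in\R^W\;\Big|\;\sum_{w\in C}x_w=1\Big\}\]
for the $\T$-cosets $C$ of dimension $n-1$. A {\bf $\Delta$-face} is a connected component of the intersection of $\Delta(W,\T)$ with a possibly empty collection of bounding hyperplanes.
\end{definition}

\begin{proposition}\label{prop:faces}
Let $F_C$ be the union of the simplices of the chains whose members are contained in $C$. Then $C\mapsto F_C$ is an equivariant, dimension-preserving isomorphism from the poset of $\T$-cosets to the poset of $\Delta$-faces.
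\end{proposition}

\begin{proof}
The simplices belong to the barycentric subdivision of the standard simplex in $\R^W$. Thus $F_C$ is a cone with apex $b_C$, its dimension is that of $C$, and $F_C\subseteq F_{C'}$ if and only if $C\subseteq C'$.

A point in the relative interior of the simplex of $C_0\subsetneq\dots\subsetneq C_k$ has support $C_k$, so it lies on $H_C$ exactly when $C_k\subseteq C$. A collection of bounding hyperplanes with a common point in $\Delta(W,\T)$ is therefore given by cosets $C^i$ of $W_{\hat\imath}$, one for each $i$ in some $I\subseteq[n]$. If $wW_K\subseteq\bigcap_i C^i$, then $wW_K\subseteq wW_{[n]\setminus I}\subseteq\bigcap_iC^i$. The intersection is hence the disjoint union of the $F_C$ over the cosets $C$ of $W_{[n]\setminus I}$ contained in $\bigcap_iC^i$. Every $F_C$ arises in this way.
\end{proof}

\begin{remark}
For $W=S(r,n)$ this recovers $\Delta^r_n$. Let $\lambda=(1,\dots,n)$. The linear map $e_w\mapsto w\lambda$ sends each $b_{W_J}$ to a real vector that is independent of $r\geq2$. For $r=2$, these vectors are the barycenters of the faces through $\lambda$ of the type-$B$ permutohedron. The simplices of the chains of subgroups $W_J$ thus map to a triangulation of $\Delta^r_n\cap\{0\leq x_1\leq\dots\leq x_n\}$. These are strict fundamental domains for the two complexes, and corresponding points have equal stabilizers. So the map is an equivariant homeomorphism $\Delta(W,\T)\to\Delta^r_n$, and it takes $F_{W_J}$ to the $\Delta$-face through $\lambda$ with stabilizer $W_J$.
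\end{remark}

\subsection{The standard varieties}
In a permutohedral variety $X$, we denote the stratum of $W_J$ by $X_J$. It is itself a permutohedral variety for $W_J$. Its stabilizer is $W_J$, and its distinct translates are disjoint, because distinct cosets of $W_J$ are disjoint. We call the zero-dimensional strata {\bf vertices}.

\begin{proposition}\label{prop:models}
Every standard pair has a permutohedral variety whose open strata are affine and rational, and in which the integral cohomology of every stratum is spanned by the strata that it contains.
\end{proposition}

\begin{proof}
These properties pass to products, so we consider the three kinds of factors. For a Weyl group, the fan of Weyl chambers in the coweight lattice defines a smooth projective toric variety with all of the stated properties.

For $S(r,n)$, the space $\L^r_n$ is a permutohedral variety by \cite[Theorem~1.1 and Section~8]{CDHLR}. Its strata are products of Losev--Manin spaces and a space $\L^r_k$. Each open stratum is the product of a torus and $(\P^1\setminus\mu_r)^k$, so it is an affine open subset of an affine space. By excision, the Chow groups of each stratum are generated by strata. By \cite[Section~3]{CDLR}, $\L^r_k$ is the wonderful compactification, for the maximal building set, of the arrangement of divisors $\{z_i=\zeta^j\}$ in $(\P^1)^k$. It is thus an iterated blow-up of $(\P^1)^k$ along centers isomorphic to spaces $\L^r_l$ with $l<k$. By the blow-up and K\"unneth formulas, the integral cohomology of every stratum is algebraic.

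For $I_2(5)$, take the pentagon surface. The intersection matrix of the five curves $\delta_{i,i+1}$ has determinant $\prod_{k=0}^4(2\cos(2\pi k/5)-1)=1$, so they form a basis of $H^2(\M_{0,5},\Z)$. Their sum has degree one on each of them. It is therefore anticanonical, hence ample, and its complement is affine. The remaining assertions are immediate.
\end{proof}

\section{Construction of the varieties}\label{sec:construction}

\subsection{Reduction to a neighborhood of an orbit}
It is enough to control the strata near the vertices.

\begin{lemma}\label{lem:local}
Let $Y$ be an affine variety with an action of $W$. For $J\subseteq[n]$, let $Y_J\subseteq Y$ be irreducible closed subvarieties, with $Y_\emptyset=\{o\}$ a point, $Y_{[n]}=Y$, and $Y_K\subseteq Y_J$ for $K\subseteq J$. Suppose that
\begin{enumerate}
\item[(a)] $Y_J$ is $W_J$-stable, and $wo\in Y_J$ only if $w\in W_J$;
\item[(b)] $Y_J$ is smooth of dimension $|J|$ at $o$, and the tangent lines at $o$ to the curves $Y_{\{j\}}$ are linearly independent.
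\end{enumerate}
Then there is a permutohedral variety $X$ with $X_J$ birational to $Y_J$ for all $J$.
\end{lemma}

\begin{proof}
Let $B=\bigcup_{w,i}wY_{\hat\imath}$. By (a), the components of $B$ through $o$ are the $Y_{\hat\imath}$. By (b), they are transversal at $o$, and their intersections near $o$ are the $Y_J$. Thus $B$ is snc along the orbit $Wo$.

Choose an equivariant projective closure of $Y$, and resolve it equivariantly without changing its smooth locus. By \cite[Theorem~1.4 and Remark~1.5]{BM}, a reduced variety in characteristic zero can be made snc by smooth blow-ups that do not change its snc locus and are functorial for isomorphisms. Apply this to the closure of $B$, blowing up the ambient variety along the same centers. We obtain a smooth projective $W$-variety, unchanged near $Wo$, in which the strict transform $B'$ of $B$ is an snc divisor. Exceptional divisors are never added to $B'$.

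Call a stratum of $B'$ \emph{unwanted} if it misses $Wo$; such a stratum has codimension at least two. The unwanted strata of least dimension contain no smaller strata. They are therefore pairwise disjoint, and they meet only the components of $B'$ that contain them. Blow up their union, which is smooth and invariant, and replace $B'$ by its strict transform. Locally, we are blowing up $\{x_1=\dots=x_k=0\}$ with $B'=\{x_1\cdots x_k=0\}$. The $k$ strict transforms are snc and have no common point, and any proper subset of them meets in the strict transform of the corresponding stratum. So the strata that were blown up disappear, and no new ones are created.

After finitely many steps, we reach a pair $(X,\partial X)$ in which every stratum meets $Wo$. Each stratum is then a translate of a stratum through $o$, that is, of the strict transform $X_J$ of some $Y_J$. By (a), $wX_J\cap Wo=wW_Jo$, and $o$ has trivial stabilizer. Hence $wW_J\mapsto wX_J$ is an isomorphism of posets.
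\end{proof}

\subsection{Reflection groups}
We build the subvarieties $Y_J$ from the bottom up, as graphs of invariant maps over reflection representations.

\begin{proposition}\label{prop:rational}
If $\T$ consists of reflections, then there is a permutohedral variety whose strata are all rational.
\end{proposition}

\begin{proof}
Let $\alpha_i$ be a root of $t_i$, let $V_J$ be the span of the $\alpha_j$ with $j\in J$, and let $R_J\subseteq\C^J\subseteq\C^n$ be the space of linear relations among these roots. Put
\[E_J=V_J\oplus R_J,\qquad E=E_{[n]}.\]
Let $W$ act trivially on $R_{[n]}$, and give $E$ an invariant Hermitian form for which the two summands are orthogonal. Then $\dim E_J=|J|$, the $E_J$ increase with $J$, and $W_J$ acts trivially on $E_J^\perp$. Let $\pi_J\colon E\to E_J$ be the orthogonal projection.

Fix $o\in E$ with trivial stabilizer, and put $O_J=\pi_J(Wo)$. The stabilizer of $\pi_J(o)$ in $W_J$ is trivial. Fix also general vectors $\tau_1,\dots,\tau_n\in E$, so that $\{\pi_J\tau_j\}_{j\in J}$ is a basis of $E_J$ for every $J$.

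We construct $W_J$-invariant rational maps $g_J\colon E_J\dashrightarrow E_J^\perp$ that are regular on $O_J$. For $J\subseteq L$, let $Y_J^L\subseteq E_L$ be the closure of the graph of $\pi_L\circ g_J$, and let $Y_J=Y_J^{[n]}$. We require that
\begin{enumerate}
\item $Y_\emptyset=\{o\}$, $Y_K\subseteq Y_J$ for $K\subseteq J$, and $\tau_j$ is tangent to $Y_{\{j\}}$ at $o$;
\item $Y_J^L\cap O_L=W_J\pi_L(o)$ whenever $J\subsetneq L$.
\end{enumerate}
These conditions imply the hypotheses of Lemma~\ref{lem:local} for $Y=E$. Since $Y_J$ is birational to $E_J$, they suffice.

Start with $g_\emptyset(0)=o$. Let $J\neq\emptyset$, and suppose that $g_K$ has been constructed for all $K\subsetneq J$. Put
\[B=\bigcup_{K\subsetneq J,\;w\in W_J}wY_K,\qquad B'=\bigcup_{K\subsetneq J,\;w\in W_J}wY_K^J,\]
so that $B'$ is the closure of $\pi_J(B)$. By (2), we have $B'\cap O_J=W_J\pi_J(o)$, and $wY_K^J$ passes through $\pi_J(o)$ only if $w\in W_K$. At that point, $Y_K^J$ is smooth, with tangent space spanned by the $\pi_J\tau_k$ for $k\in K$. Thus $B'$ is snc there, and its strata are the $Y_K^J$.

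Over a neighborhood of $\pi_J(o)$, each projection $Y_K\to Y_K^J$ is an isomorphism, because both sides are graphs of regular maps over $E_K$. The inverses are compatible with the inclusions in (1). Regular functions on the components of an snc divisor glue when they agree on the pairwise intersections, so $B\to B'$ is an isomorphism over a neighborhood of $\pi_J(o)$. By equivariance, it is an isomorphism over a $W_J$-stable affine open set $\Omega\subseteq E_J$ containing $O_J$. Over $\Omega$, then, $B$ is the graph of an invariant regular map $B'\cap\Omega\to E_J^\perp$. Extend this map to $\Omega$ and average over $W_J$. We obtain $g_J$ with $B\subseteq Y_J$.

We may still add to $g_J$ any invariant regular map on $\Omega$ that vanishes on $B'$. This lets us prescribe the values of $g_J$ on the orbits in $O_J\setminus B'$, and we choose them generally. If $J=\{j\}$, it also lets us prescribe the derivative along the free orbit $B'$, and we do so in order to make $\tau_j$ tangent to $Y_J$.

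It remains to check (2). A point $y\in O_L$ lies on $Y_J^L$ exactly when
\[\pi_L\,g_J(\pi_Jy)=y-\pi_Jy.\]
If $\pi_Jy\notin B'$, this fails for general values of $g_J$, since $\pi_L(E_J^\perp)\neq0$. Otherwise $\pi_Jy=w\pi_J(o)$ with $w\in W_J$, and the equation says that $y=w\pi_L(o)$.
\end{proof}

\subsection{Arbitrary finite groups}
Here we cut out the $Y_J$ by invariant equations. This requires $W_K\cap W_L=W_{K\cap L}$, which can fail, so we first pass to a retractable cover in the sense of \cite{ABO}.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Propositions~\ref{prop:faces} and~\ref{prop:rational}, it remains to construct a permutohedral variety for an arbitrary $(W,\T)$. Let $\widetilde W\subseteq\prod_{J\subseteq[n]}W_J$ be generated by $\tilde t_1,\dots,\tilde t_n$, where the $J$-component of $\tilde t_i$ is $t_i$ if $i\in J$ and is $1$ otherwise. Projection to the factor $J=[n]$ is a surjection $\widetilde W\to W$; let $\Lambda$ be its kernel. The endomorphism $\rho_K\colon(w_J)_J\mapsto(w_{J\cap K})_J$ fixes $\tilde t_i$ for $i\in K$ and kills the other generators, so it retracts $\widetilde W$ onto $\widetilde W_K$. Since $\rho_K\rho_L=\rho_{K\cap L}$, we get $\widetilde W_K\cap\widetilde W_L=\widetilde W_{K\cap L}$.

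Choose a faithful representation $\C^N$ of $\widetilde W$ with $N\geq n$, and a point $o$ with trivial stabilizer. Put $G_i=\widetilde W_{\hat\imath}$ for $i\leq n$ and $G_i=\widetilde W$ for $n<i\leq N$. Let $f_i$ be general among the $G_i$-invariant polynomials of degree at most $d$ that vanish at $o$, where $d\gg0$. By interpolation on the orbit of $o$, the $df_i$ are independent at $o$, and $f_i(wo)\neq0$ for $w\notin G_i$.

The linear system containing $f_i$ has finite base locus and defines a quasi-finite map away from it. Bertini's irreducibility theorem, applied successively to varieties of dimension at least two, shows that
\[\widetilde Y_J=\{f_i=0\text{ for all }i\in[N]\setminus J\}\]
is irreducible of dimension $|J|$ for each nonempty $J\subseteq[n]$. Put $\widetilde Y_\emptyset=\{o\}$. Each $\widetilde Y_J$ is $\widetilde W_J$-stable, and it contains $wo$ only if $w\in\bigcap_{i\notin J}G_i=\widetilde W_J$.

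Let $Y_J$ be the image of $\widetilde Y_J$ in $\C^N/\Lambda$. Condition (a) of Lemma~\ref{lem:local} follows at once. The quotient map is \'etale at $o$, and no other $\Lambda$-translate of $\widetilde Y_J$ passes through $o$, so (b) holds as well.
\end{proof}

\section{The Cartan matrix of a permutohedral variety}\label{sec:cartan}

From now on, $(W,\T)$ is as in Theorem~\ref{thm:main}, $W$ acts unitarily, and $X$ is a permutohedral variety. Write $\Gamma_i=X_{\{i\}}$, which is a curve, and let $\D_j$ be the sum of the distinct translates of the divisor $X_{\hat\jmath}$.

\begin{definition}
The {\bf Cartan matrix} of $X$ is the integer matrix $A$ with $A_{ij}=\D_j\cdot\Gamma_i$. For $i\neq j$, we write $a_{ij}=-A_{ij}$.
\end{definition}

The curve $\Gamma_i$ meets $\D_i$ transversally in its $p_i$ vertices, so $A_{ii}=p_i$. For $i\neq j$, the self-intersection of $\Gamma_i$ on the surface $X_{\{i,j\}}$ is $-a_{ij}$. The Cartan matrix of $X_J$ is the principal submatrix $A_J$.

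\subsection{Two-dimensional strata}
We begin with the groups that two reflections can generate.

\begin{lemma}\label{lem:pairs}
For $i\neq j$, one of the following holds for $G=W_{\{i,j\}}$:
\begin{enumerate}
\item[(a)] the roots of $t_i$ and $t_j$ are orthogonal, and $G=\langle t_i\rangle\times\langle t_j\rangle$;
\item[(b)] $p_i=p_j=2$, and $G$ is dihedral of order $2m$ with $m\geq3$;
\item[(c)] $\{p_i,p_j\}=\{2,r\}$ with $r\geq3$, and $G=S(r,2)$ with generators $s_0,s_1$;
\item[(d)] the commutator subgroup of $G$ contains a quaternion group $Q_8$, whose central involution acts by $-1$ on the plane spanned by the two roots.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts faithfully on that plane. Consider its image in $PU(2)=SO(3)$. If the image is cyclic, then $G$ is abelian, and commuting reflections with distinct hyperplanes have orthogonal roots. If the image is dihedral and not cyclic, then $G$ is monomial in some orthonormal basis, and at least one generator is antidiagonal. An antidiagonal reflection has trace zero, hence order two, and we are in case (a), (b), or (c). Otherwise, the image contains a tetrahedral group. Commutators are unaffected by scalars, so $[G,G]$ contains the commutator subgroup $Q_8$ of the binary tetrahedral group.
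\end{proof}

In cases (a), (b), and (c), we put $m_{ij}=2$, $m$, and $4$, respectively.

\begin{lemma}\label{lem:hodge}
We have $a_{ij}\geq0$ for all $i\neq j$. In cases (a), (b), and (c),
\begin{equation}\label{eq:hodge}
a_{ij}a_{ji}\geq p_ip_j\cos^2(\pi/m_{ij}).
\end{equation}
\end{lemma}

\begin{proof}
Work on $X_{\{i,j\}}$ with a $G$-invariant ample class $H$. The divisor $\Gamma_i-t_j\Gamma_i$ is orthogonal to $H$ and has square $-2a_{ij}$, so $a_{ij}\geq0$ by the Hodge index theorem. This settles case (a).

In cases (b) and (c), the usual two-dimensional representation of $G$ has no nonzero invariants, and it contains unit vectors $u$ and $v$, fixed by $t_i$ and $t_j$ respectively, with $\langle u,v\rangle=\cos(\pi/m_{ij})$. For $x,y\in\R$ and a real linear form $\ell$ on this representation, put
\[Z_\ell=x\sum_{w\in G/\langle t_i\rangle}\ell(wu)\,w\Gamma_i+y\sum_{w\in G/\langle t_j\rangle}\ell(wv)\,w\Gamma_j.\]
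Since $\sum_wwu=\sum_wwv=0$, we have $Z_\ell\cdot H=0$, and hence $Z_\ell^2\leq0$. The nodes of the boundary are the points $w\Gamma_i\cap w\Gamma_j$, one for each $w\in G$. Summing over an orthonormal basis of forms $\ell$ gives
\[|G|\Big(-\frac{a_{ij}}{p_i}x^2+2\cos(\pi/m_{ij})\,xy-\frac{a_{ji}}{p_j}y^2\Big)\leq0\]
for all $x$ and $y$. This implies \eqref{eq:hodge}.
\end{proof}

We will use the hypotheses of Theorem~\ref{thm:main} only through the following consequences.

\begin{lemma}\label{lem:P}
If $X$ is as in (i) or (ii) of Theorem~\ref{thm:main}, then:
\begin{enumerate}
\item[\bf(P1)] no open stratum contains a complete curve;
\item[\bf(P2)] for $J\neq\emptyset$, there is a nonzero effective $W_J$-invariant divisor on $X_J$, with no component in the boundary of $X_J$, that is numerically equivalent to a rational combination of the $\D_j|_{X_J}$ with $j\in J$;
\item[\bf(P3)] every two-dimensional stratum has $H^1(\O)=H^2(\O)=0$.
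\end{enumerate}
\end{lemma}

\begin{proof}
Under (i), properties (P1) and (P3) are clear. For (P2), take a nonconstant $W_J$-invariant regular function on the open stratum, subtract one of its values, and take the closure of the divisor of zeros.

Under (ii), the cohomology is algebraic, which gives (P3). The sum $Z$ of the $W_J$-translates of a general very ample divisor on $X_J$ has an invariant class in the span of the boundary divisors. Averaging gives (P2). A complete curve in the open stratum would have degree zero on the ample divisor $Z$, so (P1) holds.
\end{proof}

\begin{lemma}\label{lem:quaternion}
If (P1) and (P3) hold, then case (d) does not occur.
\end{lemma}

\begin{proof}
Suppose that it does, and let $z\in Q_8$ be the involution. It is central in $G$ and is not a power of $t_i$ or $t_j$. It therefore moves every boundary curve of $X_{\{i,j\}}$ to a disjoint curve, and by (P1) its fixed locus on this surface is finite.

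For an automorphism $g$ of finite order with isolated fixed points, the holomorphic Lefschetz formula and (P3) give
\begin{equation}\label{eq:lef}
\sum_{gx=x}\frac1{\det(1-dg_x)}=1.
\end{equation}
Since $dz=-1$ at each fixed point, $z$ has exactly four fixed points, and $G$ permutes them.

Let $g\in Q_8$ have order four, so that $g^2=z$. Its fixed points are among these four, and the eigenvalues of $dg$ there lie in $\{\pm\sqrt{-1}\}$. Each term of \eqref{eq:lef} is then $1/2$ or $\pm\sqrt{-1}/2$, so $g$ fixes at least two of the four points. But $g\in[G,G]$ acts on them by an even permutation, so it fixes all four. Thus $Q_8$ fixes all four points. It acts faithfully on each tangent plane, hence by its two-dimensional irreducible representation, in which $g$ has eigenvalues $\sqrt{-1}$ and $-\sqrt{-1}$. The left side of \eqref{eq:lef} is then $2$, a contradiction.
\end{proof}

\subsection{Positivity}
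We use the following standard fact \cite[Chapter~6]{BP}: a real square matrix with nonpositive off-diagonal entries and positive principal minors has an inverse with nonnegative entries.

\begin{proposition}\label{prop:positive}
If (P1) and (P2) hold, then all principal minors of $A$ are positive.
\end{proposition}

\begin{proof}
For a divisor $Z$, let $d(Z)$ be the column vector $(Z\cdot\Gamma_i)_i$. We prove the proposition by induction on $n$, together with the following statement:
\begin{itemize}
\item[$(*)$] if $Z$ is a nonzero effective invariant divisor, then $A^{-1}d(Z)$ is nonzero and has nonnegative entries.
\end{itemize}
Both are clear for $n=1$. Let $n\geq2$. By induction, they hold for all proper strata.

Let $Z$ be a nonzero effective invariant divisor with no boundary component, and suppose that $d(Z)=Au$ for some $u\in\R^n$. We claim that $(\det A)\,u$ is nonzero and has nonnegative entries. Applying $(*)$ to the restriction of $Z$ to $X_{\hat k}$, when this is nonzero, shows that
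\[v^k:=A_{\hat k}^{-1}\,(Z\cdot\Gamma_i)_{i\neq k}\]
has nonnegative entries for each $k$. By (P1), $Z$ meets the boundary, and by invariance it meets some $X_{\hat k}$. So some $v^k$ is nonzero.

Fix $j\neq k$, and put $K=[n]\setminus\{j,k\}$. Write the Schur complement of $A_K$ in $A$, with rows and columns in the order $j,k$, as
\[\begin{pmatrix}\alpha&-\beta\\-\gamma&\delta\end{pmatrix}.\]
Here $\alpha=\det A_{\hat k}/\det A_K$ and $\delta=\det A_{\hat\jmath}/\det A_K$ are positive, and $\alpha\delta-\beta\gamma=\det A/\det A_K$. Moreover $\beta,\gamma\geq0$, because $A_K^{-1}$ has nonnegative entries. Eliminating the variables indexed by $K$ from the linear systems for $u$, $v^k$, and $v^j$ gives
\[\alpha u_j-\beta u_k=\alpha v^k_j,\qquad \delta u_k-\gamma u_j=\delta v^j_k.\]
Therefore
\[(\alpha\delta-\beta\gamma)\,u_j=\alpha\delta\,v^k_j+\beta\delta\,v^j_k\geq0,\]
with strict inequality for some pair $(j,k)$. This proves the claim.

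Apply the claim to the divisor $Z\equiv\sum_ju_j\D_j$ provided by (P2). It shows that $\det A\neq0$. If $\det A<0$, then all $u_j\leq0$, and the nonzero effective divisor $Z-\sum_ju_j\D_j$ is numerically trivial. This is impossible on a projective variety, so $\det A>0$. The claim now gives $(*)$ for divisors without boundary components. The general case follows, since $A^{-1}d(\D_j)$ is the $j$th standard basis vector.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and enhancements}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:models} shows that (iii) implies (i), (ii), and the final assertion. Conversely, let $X$ be as in (i) or (ii). By Lemmas~\ref{lem:P} and~\ref{lem:quaternion}, every $m_{ij}$ is defined, and Proposition~\ref{prop:positive} applies.

If $m_{ij}\geq5$, then $p_i=p_j=2$, and
\[4\cos^2(\pi/m_{ij})\leq a_{ij}a_{ji}<4.\]
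As $a_{ij}a_{ji}$ is an integer, it equals $3$, and $m_{ij}\leq6$. Put $m'_{ij}=6$ if $m_{ij}=5$, and $m'_{ij}=m_{ij}$ otherwise. Then \eqref{eq:hodge} holds with $m'_{ij}\in\{2,3,4,6\}$ in place of $m_{ij}$.

Let $u$ and $v$ be the vectors of row sums and of column sums of $A^{-1}$. Their entries are positive, and
\[\sum_{j\neq i}a_{ij}u_j<p_iu_i,\qquad\sum_{j\neq i}a_{ji}v_j<p_iv_i.\]
With $y_i=\sqrt{p_iu_iv_i}$, the Cauchy--Schwarz inequality gives
\[\sum_{j\neq i}\cos(\pi/m'_{ij})\,y_j\leq\frac1{\sqrt{p_i}}\sum_{j\neq i}\sqrt{a_{ij}u_j\cdot a_{ji}v_j}<y_i.\]
The nonnegative symmetric matrix with zero diagonal and entries $\cos(\pi/m'_{ij})$ thus has spectral radius less than one. In other words, the Coxeter graph with labels $m'_{ij}$ is positive definite. By the classification of such graphs \cite[Section~2.7]{Hum}, each connected component has type $A$, $B$, $D$, $E$, $F$, or $G$.

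Roots belonging to different components are orthogonal, so $W$ is the product of the groups generated by the components, and we may assume that the graph is connected. If $n\leq2$, the pair is standard by Lemma~\ref{lem:pairs} and the bound $m_{ij}\leq6$.

Let $n\geq3$. The graph is a tree with labels $3$ and $4$. Unit roots of $t_i$ and $t_j$ satisfy $|\langle\alpha_i,\alpha_j\rangle|=\cos(\pi/m_{ij})$, and since the graph is a tree, we can rescale them so that $\langle\alpha_i,\alpha_j\rangle=-\cos(\pi/m_{ij})$ for all $i\neq j$. They are then isometric to the normalized simple roots of the corresponding Weyl group. If every $p_i=2$, then $W$ is that Weyl group. If $p_i=r\geq3$, then every edge at $i$ has label $4$, by Lemma~\ref{lem:pairs}. The only such node is the end node of $B_n$ on the edge labeled $4$. The generators are then $s_0,\dots,s_{n-1}$ in suitable coordinates, and $W=S(r,n)$.
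\end{proof}

\subsection{Uniqueness}
Throughout this subsection, $X$ is as in Theorem~\ref{thm:unique}. All of the preceding results apply to it. We first compute its Cartan matrix.

\begin{lemma}\label{lem:exact}
In case (a) of Lemma~\ref{lem:pairs}, $a_{ij}=a_{ji}=0$. In case (b), $a_{ij}a_{ji}=1,2,3,3$ for $m=3,4,5,6$, respectively. In case (c) with $p_j=r$, we have $a_{ij}=1$ and $a_{ji}=r$.
\end{lemma}

\begin{proof}
Put $a=a_{ij}$, $b=a_{ji}$, $p=p_i$, and $q=p_j$, so that $ab<pq$. The intersection matrix of the boundary curves of $X_{\{i,j\}}$ is
\[M=\begin{pmatrix}-aI&N\\N^{T}&-bI\end{pmatrix},\]
where $N$ is the incidence matrix between the translates of $\Gamma_i$ and those of $\Gamma_j$. These curves generate a unimodular lattice, by Poincar\'e duality. Hence $M$ has the same rank modulo every prime as it has over $\Q$. In particular, $|\det M|\in\{0,1\}$.

In case (a), $N$ is the $q\times p$ matrix of ones. If $a,b>0$, then $|\det M|=a^{q-1}b^{p-1}(pq-ab)$, which exceeds $1$. If $a=0<b$, then the translates of $\Gamma_i$ are numerically equivalent. One of them and the $p$ translates of $\Gamma_j$ then generate the lattice, yet their Gram determinant is $\pm pb^{p-1}$. The case $b=0<a$ is symmetric.

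In case (b), $|\det M|=\prod_{k=0}^{m-1}|ab-4\cos^2(\pi k/m)|$. By \eqref{eq:hodge}, we need only exclude $(m,ab)=(3,2)$, $(3,3)$, and $(4,3)$. These give $|\det M|=2$, $4$, and $3$.

In case (c), $N$ is the $r^2\times2r$ edge--vertex incidence matrix of the complete bipartite graph $K_{r,r}$, and $r\leq ab<2r$. The eigenvalues of $N^TN$ are $0$, $2r$, and $r$, the last with multiplicity $2r-2$. So
\[|\det M|=a^{r^2-2r}\,ab\,(2r-ab)(ab-r)^{2r-2}.\]
This forces $ab=r$, and then $M$ has rank $r^2+2$. Suppose that a prime $\ell$ divides $a$, and hence $r$, and work modulo $\ell$. The kernel of $N$ is spanned by the vector $\eta$ with entries $1$ on one side of $K_{r,r}$ and $-1$ on the other. Since $\eta\cdot\eta=2r=0$, we have $\eta=N^T\xi$ for some $\xi$. The kernel of $M$ thus contains $(b\xi,\eta)$, as well as $\ker(N^T)\oplus0$, which has dimension $(r-1)^2$. The rank of $M$ modulo $\ell$ is then at most $4r-2<r^2+2$, a contradiction. So $a=1$.
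\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By the proof of Theorem~\ref{thm:main}, $W$ is $I_2(5)$, a Weyl group, or $S(r,n)$, with its standard generators.

Suppose first that $W=I_2(5)$. The boundary is a cycle of ten rational curves with self-intersections alternately $-1$ and $-3$. Contracting the $(-1)$-curves gives a surface whose second cohomology is spanned by a pentagon $B$ of $(-1)$-curves. By adjunction, $K+B$ is numerically trivial, and averaging an ample class shows that $B$ is ample. The surface is therefore del Pezzo of degree $B^2=5$, that is, it is $\M_{0,5}$. The $(-1)$-curves on $\M_{0,5}$ form the Petersen graph, whose pentagons are permuted transitively by $S_5$. So $X$ is the pentagon surface.

In the other cases, we choose a model $X'$ with the same Cartan matrix as $X$. For $S(r,n)$, take $X'=\L^r_n$; Lemma~\ref{lem:exact} applies to both $X$ and $X'$ and determines the matrix. For a Weyl group, Lemma~\ref{lem:exact} shows that $A_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ for some root system with Weyl group $W$. Let $X'$ be the toric variety of its Weyl chambers. The wall relations
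\[\omega_i+t_i\omega_i+\sum_{j\neq i}\langle\alpha_j,\alpha_i^\vee\rangle\,\omega_j=0\]
among the fundamental coweights show that $X'$ has Cartan matrix $A$.

The poset of cosets and the Cartan matrix determine the degree of every boundary divisor on every one-dimensional stratum. These strata span $H_2(X,\Z)$. Also $H_1(X,\Z)=H^{2n-1}(X,\Z)=0$, so $\operatorname{Pic}(X)$ embeds in the torsion-free group $H^2(X,\Z)$. We conclude:
\begin{itemize}
\item[$(\dagger)$] if a combination of boundary divisors is principal on $X'$, then the corresponding combination is principal on $X$.
\end{itemize}
We use $(\dagger)$ to construct a morphism $f\colon X\to X'$ under which the boundary divisors of $X'$ pull back bijectively to those of $X$.

\emph{Weyl groups.} Index the boundary divisors $D_\rho$ of $X$ by the rays of the fan, with primitive generators $u_\rho$. By $(\dagger)$, there are rational functions $f_\chi$ on $X$, multiplicative in the character $\chi$, with $\operatorname{div}(f_\chi)=\sum_\rho\langle\chi,u_\rho\rangle D_\rho$. For a cone $\sigma$ and $\chi\in\sigma^\vee$, the function $f_\chi$ is regular away from the $D_\rho$ with $\rho\not\subseteq\sigma$. These open sets cover $X$ as $\sigma$ varies, so the $f_\chi$ define a morphism $f\colon X\to X'$. On each affine chart of $X'$, every boundary divisor is cut out by a character, so $f$ has the required property.

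\emph{The groups $S(r,n)$.} As in \cite{CDHLR}, the boundary divisors $D_{I,\a}$ are indexed by nonempty subsets $I\subseteq[n]$ with a decoration $\a\colon I\to\Z/r\Z$. These are ordered by extension of decorations, and the strata are indexed by chains. Put
\[F_i^j=\sum_{I\ni i,\;\a(i)=j}D_{I,\a}.\]
On $X'$, the divisors $F_i^j$ for fixed $i$ are the fibers over $\mu_r$ of the $i$th projection to $\P^1$. By $(\dagger)$, they are linearly equivalent on $X$, where they are also pairwise disjoint. The pencil spanned by $F_i^0$ and $F_i^1$ defines a morphism $z_i\colon X\to\P^1$. Each $F_i^j$ is connected, since all of its components meet the one with $I=\{i\}$. It therefore lies in a fiber, and being linearly equivalent to that fiber, it equals it.

A chain of length $n-1$ ending with $I=[n]\setminus\{i\}$ indexes a curve that meets each $F_i^j$ transversally in one vertex. So $z_i$ maps this curve isomorphically to $\P^1$. Its $r$ vertices form a free orbit of a cyclic group of order $r$, so they are projectively equivalent to $\mu_r$. After choosing coordinates and relabeling the decorations, we may assume that $F_i^j=z_i^*(\zeta^j)$ on both $X$ and $X'$.

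The boundary divisors through any point of $X$ form a chain. Consequently, the germs at that point of the divisors $F_i^{\a(i)}$, for $i\in I$, are totally ordered. The ideal of $\{z_i=\zeta^{\a(i)}\text{ for }i\in I\}\subseteq(\P^1)^n$ thus pulls back to the invertible ideal of the divisor
\begin{equation}\label{eq:upper}
\sum_{(I',\a')\geq(I,\a)}D_{I',\a'},
\end{equation}
and the same holds on $X'$. The wonderful compactification $X'$ is the closure of its interior in the product of the blow-ups of $(\P^1)^n$ along these subvarieties \cite[Definition~1.1]{Li}. By the universal property of blowing up, $(z_1,\dots,z_n)$ lifts to a morphism $f\colon X\to X'$ that pulls back each divisor \eqref{eq:upper} to its counterpart. Downward induction on $|I|$ gives the same statement for each $D_{I,\a}$.

In both cases, $f^*$ is surjective on $H^2$. An ample class on $X$ is then a pullback, so $f$ is finite. The $n$ boundary divisors through a vertex have the same positive intersection number on $X$ as on $X'$, so $f$ has degree one. Since $X'$ is smooth, $f$ is an isomorphism.
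\end{proof}

\subsection{The role of the hypotheses}\label{subsec:sharp}
Theorem~\ref{thm:exist} shows that affineness cannot be dropped from Theorem~\ref{thm:main}(i). Rationality was used only to exclude case (d) of Lemma~\ref{lem:pairs}. That case never arises in a real reflection group or in a group $G(r,p,n)$, so for these groups affineness alone forces $(W,\T)$ to be standard. In general it does not.

\begin{example}
Let $\omega$ be a primitive cube root of unity, and consider the eight linear forms
\[\pm x,\qquad\pm y,\qquad\pm(\omega y-\omega^2x),\qquad\pm(\omega x+\omega^2y).\]
The lines $\{\ell=1\}$ defined by these forms $\ell$ meet in threes at the eight points $\pm(1,1)$, $\pm(1,-1)$, $\pm(1,\sqrt{-3})$, $\pm(\sqrt{-3},-1)$, where $\sqrt{-3}=\omega-\omega^2$. This is the M\"obius--Kantor polygon \cite{Cox}. Its symmetry group is the exceptional reflection group $G_4$, which acts simply transitively on the incident point--line pairs. The stabilizers of an incident point and line are generated by reflections of order three, and we take these as $\T$.

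Let $\mathcal E=\C/\Z[\omega]$, and fix a non-torsion point $c\in\mathcal E$. Any two of the forms that are not opposite make up a basis over $\Z[\omega]$. So the eight elliptic curves $\{\ell=c\}\subseteq\mathcal E^2$ meet transversally in eight triple points and nowhere else, with the same incidences as the lines. Blow up these points, and take the reduced preimage of the curves as the boundary. The result is a permutohedral variety for $G_4$. Its interior is the complement of an ample divisor in $\mathcal E^2$, so all of its open strata are affine.
\end{example}

Finally, Theorem~\ref{thm:main} fails if the generators are not required to be reflections.

\begin{example}
For $n\geq2$, let $X$ be the wonderful compactification, for the maximal building set, of $n+2$ general hyperplanes in $\P^n$. Its open strata are products of complements of essential arrangements, so they are affine and rational. The strata correspond to chains of nonempty subsets of $[n+2]$ of size at most $n$, and the alternating group on $n+2$ letters permutes the maximal chains simply transitively. Hence $X$ is a permutohedral variety for this group, with generators $(i\;\,i{+}1)(n{+}1\;\,n{+}2)$ for $i<n$ and $(n\;\,n{+}1\;\,n{+}2)$. This pair is not standard, since the group is nonabelian and has no subgroup of index two.
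\end{example}

\end{document}
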